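\documentclass[11pt]{amsart}

\usepackage{amssymb, amsthm, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}
\title{Ratios of harmonic functions and orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Logunov and Malinnikova proved that the ratio of two harmonic functions with a common zero set $Z$ is real analytic and obeys Harnack and Cauchy type estimates with constants determined by $Z$. We give a short self-contained proof, valid in every dimension. It needs no information on nodal domains and uses no boundary Harnack principle, Carleson estimate, doubling index or \L ojasiewicz inequality. These tools are replaced by one computation with the integral of the product of the two functions.
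\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main results}
By Harnack's inequality, two positive harmonic functions in a domain $\Omega\subset\R^n$, $n\ge2$, that agree at one point are comparable on every compact subset. Mangoubi \cite{M} found that in the plane one can replace positivity by the requirement that the two functions have the same zeros. Logunov and Malinnikova extended this to $\R^3$ in \cite{LM1}, and afterwards to $\R^n$ in \cite{LM2}. The purpose of this note is to give a simpler proof of their results, which we now state.

We write $Z(u)$ for the zero set of a real-valued function $u$. Throughout, $Z=Z(w)$, where $w\not\equiv0$ is a fixed harmonic function in $\Omega$, and $K$ is a compact subset of $\Omega$.

\begin{theorem}[Logunov, Malinnikova]\label{th:H}
If $u,v$ are harmonic in $\Omega$ and $Z(u)=Z(v)=Z$, then $f=u/v$ extends to a real analytic function without zeros in $\Omega$, and
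\[
\sup_K|f|\le C\inf_K|f|,\qquad C=C(Z,K,\Omega).
\]
\end{theorem}

\begin{theorem}[Logunov, Malinnikova]\label{th:full}
There are constants $A$ and $R$, determined by $Z$, $K$ and $\Omega$, such that every ratio $f$ as above satisfies
\[
\sup_K|D^\alpha f|\le \alpha!\,AR^{|\alpha|}\inf_K|f|\qquad\text{for all multi-indices }\alpha.
\]
\end{theorem}

In \cite{LM1} the second theorem is stated under the normalization $f(x_0)=1$ at a fixed point $x_0$, without the infimum on the right. That form follows by adding $x_0$ to $K$.

The earlier proofs work inside the nodal domains, that is, the components of $\Omega\setminus Z$. The one in \cite{LM1} analyzes the critical set in $\R^3$, shows that nodal domains are Lipschitz away from a countable set, and applies the boundary Harnack principle. The simplest proof known to us is that of \cite{LM2}. There, monotonicity of the doubling index produces Harnack chains that lead away from $Z$, the \L ojasiewicz inequality controls these chains, and an iteration gives a Carleson type estimate. It then remains to compare different nodal domains and to apply the local division theorem of \cite{LM1}. Lin and Lin \cite{LL} developed this method for equations with variable coefficients. For Schauder estimates of the ratio in that setting, see Terracini, Tortone and Vita \cite{TTV} and Vita \cite{V}.

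The central difficulty is to bound the growth of $u$ when only its zeros are known. Such bounds also follow from the much deeper estimates of nodal volume in \cite{LPS,W}. We show that the orthogonality of spherical harmonics is enough.

\subsection{Outline of the proof}
It suffices to study $g=u/w$ near one point, say the origin. Section \ref{s:div} shows that $g$ is analytic and is controlled by $M=\sup_{B_{1/2}}|u|$, where $B_r=B_r(0)$. It also shows that $uw$ has one sign, say $uw\ge0$. So we have to prove that $M\le Cg(0)$.

After a dilation, $w$ is $\varepsilon$-close to the first non-zero homogeneous term $P$ of its Taylor series. In Section \ref{s:H} we justify the following two lines:
\begin{align*}
cM\le\int_{B_1}|uw|=\int_{B_1}uw
&=g(0)\int_{B_1}P^2+\int_{B_1}u(x/2)\,(w-P)(2x)\,dx\\
&\le g(0)\int_{B_1}P^2+\varepsilon|B_1|M.
\end{align*}
Orthogonality has moved the unknown function $u$ to a smaller ball, at the price of moving the known function $w-P$ to a larger one. Since $c$ does not depend on $\varepsilon$, the last term is absorbed by the left-hand side.

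This absorption argument is the step that we believe to be new. Its ingredients, the dilation identity and the weighted maximum used for the first inequality, are standard. The idea of playing the sign of a product against orthogonality is due to Brelot and Choquet \cite{BC}; compare also the Liouville type theorems of Murdoch \cite{Mur} and Kuran \cite{K}. In Section \ref{s:div} we follow \cite{LM1} in reducing division to Murdoch's lemma on polynomials. In place of the coefficient estimates of \cite{LM1} we use the Banach algebra proof of Weierstrass division, see \cite{GR}. All these steps, including Murdoch's lemma, are proved below.

\subsection{Standard facts}
Apart from analyticity and the strong maximum principle, we use two textbook properties of harmonic functions. First, if $h$ is harmonic in $B_r(x)$, then
\begin{equation}\label{eq:cauchy}
|D^\alpha h(x)|\le\alpha!\Big(\frac br\Big)^{|\alpha|}\sup_{B_r(x)}|h|,
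\qquad
|D^\alpha h(x)|\le\frac{C(n,\alpha)}{r^{n+|\alpha|}}\int_{B_r(x)}|h|,
\end{equation}
where $b=b(n)\ge1$, see \cite[Section 2.2]{E}. Second, a homogeneous harmonic polynomial is orthogonal in $L^2(B_1)$ to all polynomials of lower degree, and a function harmonic near $\overline{B_1}$ is the sum of its homogeneous Taylor terms, uniformly on $\overline{B_1}$, see \cite[Chapter 5]{ABR}.

\section{Local division by a harmonic function}\label{s:div}
Fix a point of $\Omega$ and take it as the origin. Let $P$ be the first non-zero homogeneous term of $w$ there. It is a harmonic polynomial of some degree $k\ge0$. After a dilation, a rotation and multiplication of $w$ by a constant, we have
\begin{equation}\label{eq:norm}
\overline{B_2}\subset\Omega,\qquad w=P+O(|x|^{k+1}),\qquad P(0,\dots,0,1)=1.
\end{equation}
The last condition says that $x_n^k$ enters $P$ with coefficient one.

\subsection{Polynomials and power series vanishing on the nodal set}
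We begin with an algebraic fact from \cite{Mur}. Its short proof is given in Section \ref{s:pol}.

\begin{lemma}[Murdoch]\label{l:pol}
Every real polynomial that vanishes on $Z(P)$ is divisible by $P$.
\end{lemma}

The passage from polynomials to power series is that of \cite[Lemma 2.2]{LM1}.

\begin{lemma}\label{l:rem}
Let $h$ be real analytic in a neighborhood of the origin and vanish on $Z(w)$ there. If no monomial in the Taylor series of $h$ is divisible by $x_n^k$, then this series is zero.
\end{lemma}

\begin{proof}
Otherwise let $H$ be the first non-zero homogeneous term of $h$, and let $m$ be its degree. As $s\to0+$, we have $s^{-m}h(sx)\to H(x)$ and $s^{-k}w(sx)\to P(x)$ locally uniformly in $\R^n$.

Suppose that $H(y)\ne0$, and take a closed ball $U$ centered at $y$ on which $H\neq0$. For small $s$ the function $h(sx)$, and hence $w(sx)$, has no zeros in $U$. Thus $P$ does not change sign in $U$, and $P(y)\ne0$ by the strong maximum principle. This shows that $H$ vanishes on $Z(P)$. By Lemma \ref{l:pol}, $P$ divides $H$. This is impossible, because $H$ has degree less than $k$ in $x_n$.
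\end{proof}

\subsection{Division with an estimate}

\begin{prop}\label{pr:div}
Assume \eqref{eq:norm}. There are $\rho\in(0,1)$ and $C_1$, depending only on $w$, with the following property. If $u$ is harmonic in $\Omega$ and vanishes on $Z(w)$, then $u=gw$ in $B_\rho$, where $g=\sum g_\alpha x^\alpha$ and
\[
\sum_\alpha|g_\alpha|\rho^{|\alpha|}\le C_1\sup_{B_{1/2}}|u|.
\]
\end{prop}

\begin{proof}
For $0<t\le1/(4b)$ consider the Banach algebra of real power series $h=\sum h_\alpha x^\alpha$ with finite norm
\[
\|h\|=\sum_\alpha|h_\alpha|\,t^{2\alpha_1+\dots+2\alpha_{n-1}+\alpha_n}.
\]
By \eqref{eq:cauchy}, $\|u\|\le2^n\sup_{B_{1/2}}|u|$, and the same holds for $w$. By \eqref{eq:norm}, every monomial of $w-x_n^k$ carries a power of $t$ not less than $k+1$. So $\|w-x_n^k\|=O(t^{k+1})$, and we fix $t$ such that $\|w-x_n^k\|\le t^k/2$.

Let $T$ be the linear operator that discards the monomials not divisible by $x_n^k$ and divides the others by $x_n^k$. Then $\|Th\|\le t^{-k}\|h\|$. Hence the map
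\[
g\mapsto T(wg)=g+T\big((w-x_n^k)g\big)
\]
differs from the identity by an operator of norm at most $1/2$, and it has an inverse of norm at most $2$. We obtain $g$ with $T(wg)=Tu$ and $\|g\|\le2t^{-k}\|u\|$. Lemma \ref{l:rem}, applied to $h=u-wg$, gives $u=wg$. The claim follows with $\rho=t^2$ and $C_1=2^{n+1}t^{-k}$.
\end{proof}

\begin{corollary}\label{c:sign}
If $u$ is harmonic in $\Omega$ and $Z(u)=Z(w)$, then $u/w$ extends to a real analytic function without zeros in $\Omega$. In particular, $uw$ does not change sign.
\end{corollary}

\begin{proof}
The origin was an arbitrary point of $\Omega$, and the local quotients agree because $\Omega\setminus Z$ is dense. So $u/w$ extends analytically to $\Omega$. By symmetry so does $w/u$, and the product of the two extensions is $1$. Finally, $uw=(u/w)w^2$ and $\Omega$ is connected.
\end{proof}

\section{Harnack inequality and estimates of the derivatives}\label{s:H}

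\subsection{The integral of a product of harmonic functions}
We need a lower bound for this integral and an identity.

\begin{lemma}\label{l:low}
Let $u$ and $w$ be harmonic near $\overline{B_1}$, and let $\partial_n^kw\ge1/2$ in $B_1$. Then
\[
\sup_{B_{1/2}}|u|\le C_0\int_{B_1}|uw|,
\]
where $C_0$ depends only on $n$ and $k$.
\end{lemma}

\begin{proof}
We may assume that $u\not\equiv0$. Put $N=n+k$, let $y$ be a point where $(1-|x|)^N|u(x)|$ attains its maximum over $\overline{B_1}$, and let $d=1-|y|>0$. Then $|u|\le2^N|u(y)|$ in $B_{d/2}(y)$. The first estimate in \eqref{eq:cauchy} gives $|\nabla u|\le C(n,k)|u(y)|/d$ in $B_{d/4}(y)$. Hence, for some $c=c(n,k)\in(0,1/4)$,
\[
|u|\ge|u(y)|/2\quad\text{in }B_{cd}(y).
\]
The second estimate in \eqref{eq:cauchy}, applied to $\partial_n^kw(y)$, gives $\int_{B_{cd}(y)}|w|\ge c'd^N$ with $c'=c'(n,k)>0$. Therefore
\[
\int_{B_1}|uw|\ge\frac{c'}2\,d^N|u(y)|\ge\frac{c'}{2}\,2^{-N}\sup_{B_{1/2}}|u|.\qedhere
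\]
\end{proof}

\begin{lemma}\label{l:id}
If $u$ and $h$ are harmonic near $\overline{B_2}$, then
\[
\int_{B_1}u(x)h(x)\,dx=\int_{B_1}u(x/2)\,h(2x)\,dx.
\]
\end{lemma}

\begin{proof}
Let $u_j$ and $h_j$ be the homogeneous terms of degree $j$ of $u$ and $h$. Those of $u(x/2)$ and $h(2x)$ are $2^{-j}u_j$ and $2^jh_j$. By orthogonality, both sides equal $\sum_j\int_{B_1}u_jh_j$.
\end{proof}

\subsection{The local estimate}
We return to the function $w$ satisfying \eqref{eq:norm}. Replacing $w(x)$ by $s^{-k}w(sx)$ and $\Omega$ by $s^{-1}\Omega$, where $0<s<1$, preserves \eqref{eq:norm} and changes neither $P$ nor $C_0$. As $s\to0$, these functions tend to $P$ uniformly on $B_2$, together with their derivatives. Since $\partial_n^kP=k!$, one such dilation, chosen in terms of $w$ alone, gives
\begin{equation}\label{eq:close}
\partial_n^kw\ge\frac12\quad\text{and}\quad|w-P|\le\frac1{2C_0|B_1|}\qquad\text{in }B_2.
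\end{equation}

\begin{prop}\label{pr:key}
Assume \eqref{eq:norm} and \eqref{eq:close}. If $u$ is harmonic in $\Omega$, $Z(u)=Z(w)$ and $g=u/w$, then
\[
\sup_{B_{1/2}}|u|\le C_2|g(0)|,\qquad\text{where }C_2=2C_0\int_{B_1}P^2.
\]
\end{prop}

\begin{proof}
By Corollary \ref{c:sign} we may assume that $g>0$, so that $|uw|=uw$. The homogeneous term of degree $k$ of $u=gw$ is $g(0)P$. Thus $\int_{B_1}uP=g(0)\int_{B_1}P^2$ by orthogonality. Put $M=\sup_{B_{1/2}}|u|$. Using Lemma \ref{l:low}, then Lemma \ref{l:id} with $h=w-P$, and then \eqref{eq:close}, we get
\begin{align*}
M\le C_0\int_{B_1}uw
&=C_0\int_{B_1}uP+C_0\int_{B_1}u(x/2)\,(w-P)(2x)\,dx\\
&\le C_0\,g(0)\int_{B_1}P^2+\frac M2.\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{c:loc}
For every $a\in\Omega$ there is a ball $B_r(a)\subset\Omega$, depending only on $w$ and $a$, with the following property. If $u,v$ are harmonic in $\Omega$ and $Z(u)=Z(v)=Z$, then $f=u/v$ extends holomorphically from $B_r(a)$ to $\{z\in\C^n:|z-a|<r\}$, and there
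\[
|f(a)|/3\le|f(z)|\le3|f(a)|.
\]
\end{corollary}

\begin{proof}
The statement is invariant under translations, rotations and dilations. So we may assume that $a=0$ and that \eqref{eq:norm} and \eqref{eq:close} hold. For $g=u/w$, Propositions \ref{pr:div} and \ref{pr:key} give
\[
\sum_\alpha|g_\alpha|\rho^{|\alpha|}\le C_3|g(0)|,\qquad C_3=\max(1,C_1C_2).
\]
Put $r=\rho/(2C_3)$. For complex $z$ with $|z|<r$ the series of $g$ converges, and
\[
|g(z)-g(0)|\le\frac1{2C_3}\sum_{\alpha\ne0}|g_\alpha|\rho^{|\alpha|}\le\frac{|g(0)|}2.
\]
The same holds for $v/w$, and $f=(u/w)/(v/w)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:H}}
By Corollary \ref{c:sign}, $f$ is real analytic and has no zeros. Since $\Omega$ is a domain, we can enlarge $K$ to a connected compact subset of $\Omega$. Cover it by balls $B_{r_i/2}(a_i)$, $1\le i\le m$, where $a_i\in K$ and $r_i$ is the radius from Corollary \ref{c:loc}. This covering does not depend on $u$ and $v$. Within each ball the values of $|f|$ differ by a factor of at most $9$, and the union of the balls is connected. Hence
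\[
\sup_K|f|\le9^m\inf_K|f|.
\]
As $w$ can be chosen once for each $Z$, the constant depends only on $Z$, $K$ and $\Omega$.\qed

\subsection{Proof of Theorem \ref{th:full}}
Keep the same covering and put $R=2\sqrt n/\min_ir_i$. Any $x\in K$ belongs to some $B_{r_i/2}(a_i)$. The polydisc with center $x$ and radii $1/R$ then lies in the complex ball $\{|z-a_i|<r_i\}$, where $|f|\le9|f(x)|$. The Cauchy inequalities and the bound just proved give
\[
|D^\alpha f(x)|\le9\,\alpha!\,R^{|\alpha|}|f(x)|\le9^{m+1}\alpha!\,R^{|\alpha|}\inf_K|f|.
\]
So we can take $A=9^{m+1}$.\qed

\section{Concluding remarks}

\subsection{Division of polynomials}\label{s:pol}
Here we supply the postponed proof. It uses none of the results above, and its first paragraph is the argument of Brelot and Choquet \cite{BC}.

\begin{proof}[Proof of Lemma \ref{l:pol}]
We may assume that $k\ge1$. No non-constant divisor $Q$ of $P$ is non-negative on $\R^n$. Indeed, otherwise $P\cdot(P/Q)=Q\cdot(P/Q)^2$ would have a positive integral over $B_1$, whereas $P$ is orthogonal to the polynomial $P/Q$ of lower degree.

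Write $x=(x',x_n)$ and factor $P=Q_1\cdots Q_l$ into irreducible real polynomials. The factors are homogeneous and do not vanish at $(0,\dots,0,1)$, so we can take them monic and of positive degree in $x_n$. By the first paragraph $Q_j^2$ does not divide $P$, so the factors are distinct. It is therefore enough to show that each $Q=Q_j$ divides any polynomial $H$ vanishing on $Z(P)$.

Suppose that $Q$ does not divide $H$. By Gauss's lemma, $Q$ and $H$ are coprime in $\R(x')[x_n]$. Clearing denominators in B\'ezout's identity, we get
\[
EQ+FH=G(x'),
\]
where $E,F,G$ are polynomials and $G\ne0$. By the first paragraph, $Q(y',y_n)<0$ at some point $y$. For all $x'$ close to $y'$ the monic polynomial $Q(x',\cdot)$ takes a negative value, so it has a real root. At this root $H(x',\cdot)$ vanishes too, and hence $G(x')=0$. Thus $G$ vanishes on an open subset of $\R^{n-1}$, a contradiction.
\end{proof}

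\subsection{Complex zeros and normal families}
Corollary \ref{c:loc} shows directly that all harmonic functions with real zero set $Z$ have the same complex zeros in a neighborhood of $\Omega$ that depends only on $Z$. Theorem \ref{th:H} with $v=w$ shows that these functions, normalized at a point outside $Z$, form a normal family. Both questions were raised in \cite{LM1}, and both answers also follow from \cite{LM2}.

\subsection{Scope of the method}
As in \cite{LM1} and in the higher-dimensional theorem of \cite{LM2}, our constants depend on the set $Z$ itself. We do not recover the uniformity in terms of the doubling index, or the results for variable coefficients, obtained in \cite{LL,V}. Lemma \ref{l:id} relies on the expansion in spherical harmonics and does not carry over as it stands to such equations.

\end{document}
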